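\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Curvature quotients in de Sitter space]{The asymptotic Plateau problem for curvature quotients in de Sitter space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the range of constants for which the asymptotic Plateau problem in de Sitter space is solvable for the quotients $H_k/H_l$, $1\leq l<k\leq n$. A complete spacelike graph with $H_k/H_l=c>1$ exists over every smooth uniformly convex domain if and only if $c\leq k/l$. For every $c>1$ there is a spherical shell over which no such graph exists. In Minkowski space, we show that the Dirichlet problem for constant $H_k/H_l$ can be unsolvable on a ball, even with an analytic, uniformly convex strict subsolution.
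\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal{H}^{n+1}$, $n\geq 2$, be the steady state region of de Sitter space,
\begin{align*}
\mathcal{H}^{n+1}=\{(x,z)\in \R^n\times\R: z>0\},\quad ds^2=\frac{|dx|^2-dz^2}{z^2}.
\end{align*}
Its future infinity is $\R^n\times\{0\}$. Given a bounded domain $\Omega\subset\R^n$, a symmetric function $f$ and a constant $\sigma>1$, the asymptotic Plateau problem is to span $\partial\Omega$ by a complete spacelike hypersurface whose principal curvatures satisfy $f(\kappa)=\sigma$. For the graph of a function $u$, this is the boundary value problem
\begin{align}\label{AP}
f(\kappa[u])=\sigma\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega.
\end{align}
The main examples are
\begin{align}\label{quot}
f=\left(H_k/H_l\right)^{\frac{1}{k-l}},\quad 0\leq l<k\leq n,
\end{align}
where $H_k$ is the $k$-th elementary symmetric function divided by $\binom{n}{k}$.

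The corresponding problem in hyperbolic space was studied for general $f$ by Guan and Spruck \cite{GS} and by Guan, Spruck and Xiao \cite{GSX}; see Mei and Yan \cite{MY} and Wang \cite{W2} for its recent solution for all $H_k$. In de Sitter space, the mean curvature case goes back to Montiel \cite{Mo}. By Gauss map duality, \cite{GSX} solves the case $l=0$ of \eqref{quot} for every smooth $\Omega$ and every $\sigma>1$. Spruck and Xiao \cite{SX} stated the same conclusion for a class of functions on the positive cone that contains \eqref{quot} with $k=n$. To our knowledge, the quotients with $1\leq l<k<n$ have not been treated.

The situation for the Dirichlet problem in Minkowski space is similar. Existence results for $H_k$ are due to Bartnik and Simon \cite{BS}, Delano\"e \cite{D}, Bayard \cite{Ba}, Urbas \cite{U}, Ren and Wang \cite{RW} and Wang \cite{W1}, among others. Other curvature functions were considered by Schn\"urer \cite{Sc} and by Guo and Jiao \cite{GJ}. These results do not cover the quotients \eqref{quot} with $l\geq1$, although the Euclidean problem for them was solved by Ivochkina, Lin and Trudinger \cite{ILT}. The difficulty is the upper bound for the principal curvatures, since the curvature term in the Gauss equation changes sign. Li, Wang and Yin \cite{LWY} met the same difficulty for inverse flows by $H_k/H_{k-1}$, and reported counterexamples for noncompact hypersurfaces. In Euclidean space, Guan, Ren and Wang \cite{GRW} showed that this bound fails for quotients when the right hand side is a suitable function of the position and the normal.

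\medskip

We show that in both Lorentzian problems the obstruction is already present for a constant right hand side, and in de Sitter space we find the constant at which it appears.

Let $\Gamma\subset\R^n$ be an open convex symmetric cone containing the positive cone $\Gamma_n$. Throughout the paper, $f\in C^\infty(\Gamma)$ is symmetric, positive, concave and homogeneous of degree one, with
\begin{align*}
\frac{\partial f}{\partial\kappa_i}>0\quad\text{in }\Gamma,\qquad f(1,\cdots,1)=1.
\end{align*}
We call $f$ inverse concave if $1/f(\mu_1^{-1},\cdots,\mu_n^{-1})$ is concave on $\Gamma_n$. Set
\begin{align*}
\sigma_*=\lim_{R\to\infty}f(R,1,\cdots,1)\in(1,\infty].
\end{align*}
The functions \eqref{quot}, on the G\aa rding cone $\Gamma_k$, satisfy these assumptions and are inverse concave. For them $\sigma_*=(k/l)^{1/(k-l)}$ if $l\geq1$, and $\sigma_*=\infty$ if $l=0$.

By a solution of \eqref{AP} we mean a function $u\in C^2(\Omega)\cap C(\overline\Omega)$ that satisfies \eqref{AP} and has $u>0$, $|Du|<1$ and $\kappa[u]\in\Gamma$ in $\Omega$. Our first result is an existence theorem.

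\begin{theo}\label{theo-exist}
Let $f$ be inverse concave, let $\Omega$ be a bounded convex domain and let $1<\sigma<\sigma_*$. Then \eqref{AP} has a unique solution $u$. It is smooth and concave, its graph is complete, and
\begin{align*}
1\leq\kappa_i[u]\leq C,\quad 1\leq i\leq n,
\end{align*}
where $C$ depends only on $f$ and $\sigma$. If $\partial\Omega$ is $C^2$, then $u\in C^1(\overline\Omega)$. If $\partial\Omega$ is $C^2$ and uniformly convex, the same holds for $\sigma=\sigma_*<\infty$, with $C$ depending also on $\Omega$.
\end{theo}

Neither the bound on $\sigma$ nor the convexity of $\Omega$ can be dropped. We write $x=(x_1,y)\in\R\times\R^{n-1}$.

\begin{theo}\label{theo-non}
Suppose $\sigma_*<\infty$. Then \eqref{AP} has no solution in each of the following cases.
\begin{enumerate}
\item $\sigma>\sigma_*$ and $\Omega=\{x_1^2+|y|^2/L^2<1\}$, where $L^2\geq\frac{\sigma+\sigma_*}{\sigma-\sigma_*}$.
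\item $\sigma\geq\sigma_*$ and $\Omega$ is a bounded smooth domain with disconnected boundary.
\item $f$ is given by \eqref{quot} with $l\geq1$, $\sigma>1$ is arbitrary, and $\Omega=\{R^{-1}<|x|<R\}$ with $R\geq R_0(n,k,l,\sigma)$.
\end{enumerate}
\end{theo}

Thus, for $l\geq1$ and $c>1$, the equation $H_k/H_l=c$ is solvable over all smooth uniformly convex domains exactly when $c\leq k/l$. For no $c$ is it solvable over all smooth domains. In particular, the existence statement of \cite{SX} for $(H_n/H_l)^{1/(n-l)}$, $l\geq 1$, is not correct without restrictions on $\sigma$ and $\Omega$. The order of the quantifiers in (3) matters: each fixed smooth domain admits a solution for $\sigma$ close to $1$, see Proposition \ref{near1}.

Our last theorem answers the question in Minkowski space $\R^{n,1}$ in the negative, for all quotients with $l\geq1$ and in all dimensions. Here $\tilde\kappa[u]$ denotes the principal curvatures of a spacelike graph in $\R^{n,1}$.

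\begin{theo}\label{theo-mink}
Suppose $\sigma_*<\infty$. There are a ball $B\subset\R^n$ and a function $\underline u$ which is real analytic, uniformly convex and spacelike on $\overline B$, with $f(\tilde\kappa[\underline u])>1$, such that
\begin{align}\label{DP}
f(\tilde\kappa[u])=1\quad\text{in }B,\qquad u=\underline u\quad\text{on }\partial B
\end{align}
has no spacelike solution $u\in C^2(B)\cap C(\overline B)$ with $\tilde\kappa[u]\in\Gamma$.
\end{theo}

We do not differentiate the equation to obtain the curvature estimate. Instead, we show that the largest subsolution is concave. This gives $\kappa_i\geq1$, and the upper bound follows from $\sigma<\sigma_*$. The use of envelopes to prove concavity is due to Alvarez, Lasry and Lions \cite{ALL}; for minimal graphs in hyperbolic space, concavity over convex domains was proved by Han, Shen and Wang \cite{HSW}. The nonexistence results rest on the observation that the second largest principal curvature of a solution exceeds $\sigma/\sigma_*$. We contradict this on a hyperplane of symmetry, or by Morse theory.

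\medskip

Section 2 contains the formulas for graphs, the comparison principles and two lemmas needed later. The three theorems are proved in Section 3.

\section{Preliminaries}

For $|p|<1$, $z>0$ and a symmetric matrix $X$, define
\begin{align*}
\nu(p)&=(1-|p|^2)^{-1/2},\qquad \gamma(p)=(I-p\otimes p)^{-1/2},\\
A(z,p,X)&=\nu(p)\big(I-z\,\gamma(p)X\gamma(p)\big).
\end{align*}
The curvatures $\tilde\kappa[u]$ are the eigenvalues of $\nu\gamma D^2u\,\gamma$, where $\nu$ and $\gamma$ are evaluated at $Du$. By conformal change, $\kappa_i[u]=\nu-u\tilde\kappa_i[u]$, with the orientation for which horizontal planes have curvature $1$. Hence $\kappa[u]$ are the eigenvalues of
\begin{align*}
A[u]=A(u,Du,D^2u).
\end{align*}
In particular,
\begin{align}\label{concave}
D^2u\leq0\quad\Longrightarrow\quad \kappa_i[u]\geq\nu\geq1.
\end{align}
The induced metric of the graph is $g=u^{-2}(I-Du\otimes Du)$, and therefore
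\begin{align}\label{tilt}
|\nabla\log u|_g^2=\nu^2-1.
\end{align}

For $\tau>1$, the cap of curvature $\tau$ over the ball $B_\rho(x_0)$ is
\begin{align}\label{cap}
C(x)=\tau r-\sqrt{r^2+|x-x_0|^2},\qquad r=\frac{\rho}{\sqrt{\tau^2-1}}.
\end{align}
It satisfies $A[C]=\tau I$ and vanishes on $\partial B_\rho(x_0)$. Its height is $\rho\sqrt{(\tau-1)/(\tau+1)}$. Its largest slope is $\sqrt{1-\tau^{-2}}$, and is attained on the boundary.

Write $F(A)=f(\lambda(A))$, where $\lambda(A)$ are the eigenvalues of $A$. The set $\{\lambda(A)\in\Gamma\}$ is open and convex, and on it $F$ is smooth and concave with $DF>0$; see \cite{CNS}.

\begin{lemm}\label{second}
Suppose $\sigma_*<\infty$, $\kappa\in\Gamma$ and $\kappa_1\geq\cdots\geq\kappa_n$. Then $\kappa_2>f(\kappa)/\sigma_*$.
\end{lemm}

\begin{proof}
If $\tau>0$ and $\tau\geq\kappa_2$, then for large $R$ we have $f(\kappa)\leq\tau f(R,1,\cdots,1)<\tau\sigma_*$. Since $f(\kappa)>0$, this forces $\kappa_2>0$, and we may take $\tau=\kappa_2$.
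\end{proof}

If $u\geq v$ with equality at an interior point, then $A[u]\leq A[v]$ at that point. We also need the strong form of this comparison.

\begin{lemm}\label{unique}
Problem \eqref{AP} on a bounded convex domain has at most one solution. The same is true of problem \eqref{DP}.
\end{lemm}

\begin{proof}
Suppose two solutions of the same equation are ordered and agree at an interior point. At that point their values and gradients agree, so the segment joining their $2$-jets consists of jets with curvatures in $\Gamma$. By continuity this remains true nearby. There the difference solves a linear elliptic equation with continuous coefficients, and it vanishes by the strong maximum principle. Hence the two solutions agree on the connected domain under consideration.

For \eqref{DP}, apply this to $u$ and a vertical translate of a second solution. For \eqref{AP}, assume $0\in\Omega$ and let $u,v$ be solutions. For $\lambda>1$ the function $v_\lambda(x)=\lambda v(x/\lambda)$ is a solution on $\lambda\Omega\supset\overline\Omega$, and $v_\lambda>u$ on $\overline\Omega$ if $\lambda$ is large. Decrease $\lambda$. A first contact with $\lambda>1$ would be interior, and would give $u\equiv v_\lambda$, which is false on $\partial\Omega$. Thus $u\leq v$, and likewise $v\leq u$.
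\end{proof}

Inverse concavity is used only through the next lemma. For $|p|<1$ and $t>0$, let
\begin{align*}
\mathcal{C}(p,t)=\{S>0: F(A(1,p,-S^{-1}))\leq t\}.
\end{align*}

\begin{lemm}\label{convexset}
If $f$ is inverse concave, then $\mathcal{C}(p,t)$ is convex and is preserved by adding nonnegative matrices.
\end{lemm}

\begin{proof}
The function $F^*(B)=1/F(B^{-1})$ is concave and increasing on positive matrices. With $\hat S=\gamma^{-1}S\gamma^{-1}$, we have
\begin{align*}
A(1,p,-S^{-1})^{-1}=\nu^{-1}\big(I-(I+\hat S)^{-1}\big),
\end{align*}
which is concave and increasing in $S$ for the order of symmetric matrices. So $\mathcal{C}(p,t)$ is a superlevel set of a concave increasing function.
\end{proof}

The last lemma turns Lemma \ref{second} into a topological restriction. For a solution $u$ of \eqref{AP} and a constant $b>0$, put
\begin{align}\label{w}
w=\frac{|x|^2-u^2+b^2}{2bu}.
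\end{align}
Then $w\to+\infty$ at $\partial\Omega$, so its sublevel sets are compact.

\begin{lemm}\label{morse}
Suppose $\sigma_*<\infty$ and $t/\sqrt{1+t^2}\leq\sigma/\sigma_*$. Then every $(n-1)$-cycle in $\{w<t\}$ is null homologous in $\Omega$.
\end{lemm}

\begin{proof}
Let $c=u+bw=(|x|^2+u^2+b^2)/(2u)>0$. Differentiating $2buw=|x|^2-u^2+b^2$, at a critical point of $w$ we find
\begin{align*}
x=c\,Du,\qquad bu\,D^2w=I-Du\otimes Du-c\,D^2u.
\end{align*}
Since $c^2=|x|^2+b^2(1+w^2)$, the first identity gives $c=\nu b\sqrt{1+w^2}$. The second then becomes
\begin{align*}
u^2\gamma D^2w\,\gamma=\sqrt{1+w^2}\,A[u]-wI.
\end{align*}
By Lemma \ref{second}, $D^2w$ has at least two positive eigenvalues at each critical point in $\{w<t\}$.

Let $Z$ be a cycle in $\{w<t\}$. Choose $t_1<t_2<t$ with $Z\subset\{w<t_1\}$, and let $K=\{w\leq t_2\}$. Take a smooth Morse function $\tilde w$ that is close to $w$ in $C^2(K)$. By compactness, its critical points in $K$ have index at most $n-2$. For a regular value $t_3$ near $(t_1+t_2)/2$, the set $N=\{x\in K:\tilde w\leq t_3\}$ is a compact manifold with boundary, which lies in the interior of $K$ and contains $Z$. By Morse theory \cite{Mi}, $N$ has the homotopy type of a complex of dimension at most $n-2$. Thus $H_{n-1}(N)=0$.
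\end{proof}

\section{Proof of main theorems}

\begin{proof}[Proof of Theorem \ref{theo-exist}]
Uniqueness is Lemma \ref{unique}. Assume first that $\sigma<\sigma_*$. Let $s=\sqrt{1-\sigma^{-2}}$, so that $\nu(p)=\sigma$ when $|p|=s$. Let $d$ be the distance to $\partial\Omega$, which is concave on $\Omega$.

\medskip

\emph{Step 1. A uniformly elliptic equation.} Fix $\Lambda>1$ and $\eta_0>0$ such that $f(\Lambda,1,\cdots,1)>\sigma+\eta_0$, and let $\mathcal{K}=\{I\leq B\leq\Lambda I\}$. By monotonicity,
\begin{align}\label{bound}
A\geq I\ \text{ and }\ F(A)\leq\sigma+\eta_0\quad\Longrightarrow\quad A\in\mathcal{K}.
\end{align}
For any symmetric matrix $A$, define
\begin{align*}
\tilde F(A)=\min_{B\in\mathcal{K}}\tr\big(DF(B)A\big).
\end{align*}
This operator is concave, positively homogeneous and uniformly elliptic. Since $F$ is concave and homogeneous,
\begin{align}\label{compare}
F\leq\tilde F\ \text{ on positive matrices},\qquad F=\tilde F\ \text{ on }\mathcal{K}.
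\end{align}

Call $v\in C(\overline\Omega)$ a subsolution if it is nonnegative, $s$-Lipschitz and zero on $\partial\Omega$, and if
\begin{align*}
\tilde F\big(A(v(x),D\varphi(x),D^2\varphi(x))\big)\leq\sigma
\end{align*}
whenever $v(x)>0$, $\varphi\in C^2$, and $v-\varphi$ has a local maximum at $x$. Every subsolution satisfies $v\leq sd$. The cap of curvature $\sigma$ over any ball in $\Omega$, extended by zero, is a subsolution.

\medskip

\emph{Step 2. If $v\not\equiv0$ is a subsolution, then its concave envelope $V$ is a subsolution, and $V\in C^{1,1}_{\rm loc}(\Omega)$.}

We have $0<V\leq sd$ in $\Omega$. Define the convex Lipschitz function
\begin{align*}
h(p)=\max_{x\in\overline\Omega}\big(v(x)-p\cdot x\big),\quad p\in\R^n.
\end{align*}
For $x\in\Omega$, we have
\begin{align}\label{legendre}
V(x)=\min_p\big(h(p)+p\cdot x\big),\qquad h(p)+p\cdot x\geq d(x)|p|.
\end{align}

By Alexandrov's theorem, $h$ is twice differentiable at almost every $q$. At such a point, the maximum defining $h(q)$ is attained at $\xi=-Dh(q)$, and
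\begin{align*}
\zeta(q):=h(q)-q\cdot Dh(q)=v(\xi)\geq0.
\end{align*}
Suppose $\zeta(q)>0$. Then $\xi\in\Omega$ and $|q|\leq s$. For $\eta>0$, put $P=(D^2h(q)+\eta I)^{-1}$. Taking $q'=q-P(x-\xi)$ in the inequality $v(x)\leq h(q')+q'\cdot x$, we get
\begin{align*}
v(x)\leq\zeta(q)+q\cdot(x-\xi)-\tfrac12\langle P(x-\xi),x-\xi\rangle
\end{align*}
for $x$ near $\xi$, with equality at $\xi$. Since $v$ is a subsolution, \eqref{compare} gives $F(A(\zeta(q),q,-P))\leq\sigma$. Then \eqref{bound} gives $\zeta(q)P\leq\Lambda I$. Letting $\eta\to0$, we conclude that
\begin{align}\label{ae}
|q|\leq s,\qquad \frac{D^2h(q)}{\zeta(q)}\geq\frac{I}{\Lambda},\qquad \frac{D^2h(q)}{\zeta(q)}\in\mathcal{C}(q,\sigma)
\end{align}
for almost every $q$ with $\zeta(q)>0$.

Let $\rho_\delta$ be a standard mollifier supported in $B_\delta$, and set
\begin{align*}
h_\delta=h*\rho_\delta+\tfrac{\delta}{2}|p|^2,\qquad V_\delta(x)=\min_p\big(h_\delta(p)+p\cdot x\big).
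\end{align*}
The function $V_\delta$ is smooth and strictly concave. Let $x$ range over a compact subset of $\Omega$; the error terms below are uniform in $x$. The minimizer is $p=DV_\delta(x)$, and
\begin{align*}
D^2V_\delta(x)=-\big(D^2h_\delta(p)\big)^{-1}.
\end{align*}
By \eqref{legendre}, $p$ stays bounded and $V_\delta\to V$ uniformly. Moreover, with $\zeta_\delta=\zeta*\rho_\delta$,
\begin{align*}
V_\delta(x)=h_\delta(p)-p\cdot Dh_\delta(p)=\zeta_\delta(p)+O(\delta).
\end{align*}
In particular, $\zeta_\delta(p)$ has a positive lower bound for small $\delta$. Hence $|p|\leq s+\delta$ by \eqref{ae}.

The matrices in \eqref{ae} have uniformly bounded inverses. By uniform continuity, those with $|q-p|\leq\delta$ therefore lie in $\mathcal{C}(p,\sigma+o(1))$. The singular part of the distributional Hessian of $h$ is nonnegative, so
\begin{align*}
\frac{D^2h_\delta(p)}{\zeta_\delta(p)}\geq\int_{\{\zeta>0\}}\frac{D^2h(q)}{\zeta(q)}\,\frac{\zeta(q)\rho_\delta(p-q)}{\zeta_\delta(p)}\,dq.
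\end{align*}
The right hand side is an average with respect to a probability measure. By Lemma \ref{convexset}, the left hand side lies in $\mathcal{C}(p,\sigma+o(1))$, and it is at least $I/\Lambda$. It follows that $D^2V_\delta$ is locally bounded, uniformly in $\delta$, and that
\begin{align*}
A[V_\delta]\geq I,\qquad F(A[V_\delta])\leq\sigma+o(1).
\end{align*}
By \eqref{bound} and \eqref{compare}, $\tilde F(A[V_\delta])\leq\sigma+o(1)$. Letting $\delta\to0$, we see that $V$ is $s$-Lipschitz and locally $C^{1,1}$. By the stability of viscosity subsolutions under locally uniform limits, it is a subsolution.

\medskip

\emph{Step 3. Existence for $\sigma<\sigma_*$.} Let $u$ be the supremum of all subsolutions. It is again a subsolution by \cite[Lemma 4.2]{CIL}, and it is positive in $\Omega$ because of the caps. By Step 2, $u$ equals its concave envelope and is locally $C^{1,1}$.

Suppose that $\varphi\in C^2$ touches $u$ from below at $x_0\in\Omega$, and that $\tilde F(A[\varphi](x_0))<\sigma$. Since $u$ is concave, $D^2\varphi(x_0)\leq0$. Therefore
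\begin{align*}
\nu(D\varphi(x_0))\leq\tilde F(A[\varphi](x_0))<\sigma,
\end{align*}
that is, $|D\varphi(x_0)|<s$. Choose $\epsilon$, then $r$, then $\eta$ small and positive. The function
\begin{align*}
\psi=\varphi+\eta-\epsilon|x-x_0|^2
\end{align*}
is then positive on $B_r(x_0)$, satisfies $|D\psi|<s$ and $\tilde F(A[\psi])<\sigma$ there, and lies below $u$ near $\partial B_r(x_0)$. Replacing $u$ by $\max(u,\psi)$ in this ball gives a larger subsolution, which is impossible.

Thus $u$ is a viscosity solution of $G(D^2u,x)=0$, where
\begin{align*}
G(X,x)=\sigma-\tilde F\big(A(u(x),Du(x),X)\big).
\end{align*}
On compact subsets of $\Omega$, the operator $G$ is uniformly elliptic and convex in $X$, and
\begin{align*}
|G(X,x)-G(X,x')|\leq C|x-x'|(1+|X|).
\end{align*}
The theorems of Evans--Krylov and Caffarelli \cite[Theorems 6.6 and 8.1]{CC} give $u\in C^{2,\alpha}_{\rm loc}(\Omega)$. By \eqref{concave}, \eqref{compare} and \eqref{bound}, we have $A[u]\in\mathcal{K}$ and $F(A[u])=\sigma$. Schauder theory now shows that $u$ is smooth. The graph is complete because $g\geq\sigma^{-2}d^{-2}I$.

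Suppose $\partial\Omega$ is $C^2$, and let $x_0\in\partial\Omega$ have inner unit normal $e$. The cap over an interior tangent ball gives $u(x_0+te)\geq st-O(t^2)$. By concavity,
\begin{align*}
\liminf_{x\to x_0}Du(x)\cdot e\geq\frac{u(x_0+te)}{t}\geq s-O(t).
\end{align*}
Since $|Du|\leq s$, it follows that $Du(x)\to se$ as $x\to x_0$. Hence $u\in C^1(\overline\Omega)$.

\medskip

\emph{Step 4. The endpoint.} Let $\sigma_*<\infty$, and let $\partial\Omega$ be $C^2$ and uniformly convex. Let $u$ be the solution for some $\sigma$ with $\frac{1+\sigma_*}{2}\leq\sigma<\sigma_*$. We derive a curvature bound independent of $\sigma$.

For $\beta\in\R^n$, consider
\begin{align*}
\Phi(x,z)=\frac{(x-Q\beta,\,z)}{E},\quad Q=|x|^2-z^2,\quad E=1-2\beta\cdot x+|\beta|^2Q.
\end{align*}
This is a conformal map of $\R^{n,1}$ with factor $E^{-2}$, and it divides $z$ by $E$. It is therefore an isometry of the metric of $\mathcal{H}^{n+1}$ wherever $E>0$. It preserves $\{z=0\}$, and as $\beta\to0$ it tends smoothly to the identity on bounded sets.

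Fix a small $\beta\neq0$, depending only on $\Omega$. The domain $\Omega'$ defined by $\Omega'\times\{0\}=\Phi(\Omega\times\{0\})$ is then convex. Since $|Du|<1$, the horizontal part of $x\mapsto\Phi(x,u(x))$ differs from the identity by a map with small Lipschitz constant, and it takes $\partial\Omega$ to $\partial\Omega'$. So $\Phi$ maps the graph of $u$ onto the graph of a solution $u'$ of \eqref{AP} over $\Omega'$. By Lemma \ref{unique} and Step 3, $u'$ is concave. Writing $\nu'=\nu(Du')$ at corresponding points, we obtain from \eqref{concave} that
\begin{align*}
\kappa_i[u]\geq\max(\nu,\nu').
\end{align*}

At corresponding points $u'=u/E$. The Euclidean gradient of $\log E(x,u(x))$ is $-2\beta+O(|\beta|^2)$, and $g\leq u^{-2}I$. By \eqref{tilt},
\begin{align*}
\sqrt{\nu^2-1}+\sqrt{\nu'^2-1}\geq|\nabla\log E|_g\geq|\beta|u.
\end{align*}
On the other hand, concavity gives
\begin{align*}
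\sqrt{\nu^2-1}\geq|Du|\geq\frac{\max u-u}{\operatorname{diam}\Omega}.
\end{align*}
The caps bound $\max u$ from below, independently of $\sigma$. Use the first inequality where $u\geq\frac12\max u$ and the second elsewhere. This gives $\kappa_i[u]\geq1+c_0$, with $c_0>0$ independent of $\sigma$. Since
\begin{align*}
\lim_{R\to\infty}f(R,1+c_0,\cdots,1+c_0)=(1+c_0)\sigma_*>\sigma_*,
\end{align*}
we obtain $\kappa_i[u]\leq C$, with $C$ independent of $\sigma$.

We also have $|Du|\leq\sqrt{1-\sigma_*^{-2}}$, and the caps give locally uniform positive lower bounds for $u$. The interior estimates of Step 3, with $\Lambda$ replaced by $C$, are therefore uniform. As $\sigma\uparrow\sigma_*$, a subsequence converges locally smoothly to a concave solution for $\sigma_*$. This solution lies above the caps of curvature $\sigma_*$, so completeness and regularity at the boundary follow as in Step 3.
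\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-non}]
In each case, suppose that $u$ is a solution, and put $\tau=\sigma/\sigma_*$.

\medskip

(1) By Lemma \ref{unique}, $u$ is even in $x_1$. Hence $u_1=0$ and $u_{1j}=0$ for $j>1$ on $\{x_1=0\}$. Let $\varphi(y)=u(0,y)$. On this hyperplane, $A[u]$ is the direct sum of a $1\times1$ block and the matrix $A[\varphi]$, formed in dimension $n-1$. By Lemma \ref{second}, the inequality $A[\varphi]\leq\tau I$ holds nowhere.

Compare $\varphi$ with the caps \eqref{cap} of curvature $\tau>1$ over the balls $\{|y|<\rho\}$, where $0<\rho<L$. For small $\rho$ the cap lies below $\varphi$. A first contact would occur inside the ball, since $\varphi>0$, and would give $A[\varphi]\leq\tau I$. So all these caps lie below $\varphi$, and
\begin{align*}
u(0)\geq L\sqrt{\frac{\tau-1}{\tau+1}}\geq1.
\end{align*}
But $u(1,0)=0$ and $|Du|<1$, so $u(0)<1$. This is a contradiction.

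\medskip

(2) Here $\tau\geq1$, so Lemma \ref{morse} applies for every $t$ and gives $H_{n-1}(\Omega)=0$. By Alexander duality, $\R^n\setminus\Omega$ is connected. Since $\Omega$ is a smooth domain, $\partial\Omega$ is then connected, contrary to the assumption.

\medskip

(3) We first check that
\begin{align}\label{cone}
f(t,t^{-1},\cdots,t^{-1})\leq1\quad\text{for all }t\geq1.
\end{align}
By homogeneity, this is the inequality
\begin{align*}
\frac{kt^2+n-k}{lt^2+n-l}\leq t^{k-l}.
\end{align*}
The left hand side is at most $t^2$, which settles the case $k-l\geq2$. For $k=l+1$, the inequality is equivalent to $(t-1)(lt^2-t+n-l-1)\geq0$, and this holds because $1\leq l\leq n-1$.

Fix $\epsilon\in(0,\frac12)$ with $3\sqrt\epsilon<\tau$. For $T>0$ and $0<\lambda\leq1-\epsilon$, define on $e^{-T}\leq|x|\leq e^T$
\begin{align*}
\psi_\lambda(x)=|x|\,m(\log|x|),\qquad m(t)=\lambda\Big(1-\frac{t^2}{T^2}\Big).
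\end{align*}
For large $T$ the graph is spacelike, with $\nu=(1-(m+m')^2)^{-1/2}$. Its principal curvatures are
\begin{align*}
\nu\big(1-\nu^2m(m'+m'')\big)\qquad\text{and}\qquad\nu\big(1-m(m+m')\big),
\end{align*}
with multiplicities $1$ and $n-1$. As $T\to\infty$, they differ by $o(1)$ from $(\nu_0,\nu_0^{-1},\cdots,\nu_0^{-1})$, uniformly in $x$ and $\lambda$, where $\nu_0=(1-m^2)^{-1/2}$. These vectors lie in a compact subset of $\Gamma_n$, since $0\leq m\leq1-\epsilon$. By \eqref{cone}, we may fix $T$ such that $f(\kappa[\psi_\lambda])<\sigma$ for all $\lambda$, wherever $\psi_\lambda>0$.

Now let $R>e^T$. For small $\lambda$ we have $\psi_\lambda<u$. A first contact would occur where $\psi_\lambda>0$, and would give $\sigma=F(A[u])\leq F(A[\psi_\lambda])<\sigma$. Hence $u\geq\psi_{1-\epsilon}$, and in particular $u\geq1-\epsilon$ on the unit sphere. Take $b=\sqrt\epsilon$ in \eqref{w}. On the unit sphere,
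\begin{align*}
w\leq\frac{3\epsilon}{2\sqrt\epsilon\,(1-\epsilon)}<3\sqrt\epsilon.
\end{align*}
By Lemma \ref{morse} with $t=3\sqrt\epsilon$, the unit sphere is null homologous in the shell $\Omega$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-mink}]
Choose $a>0$ and $\beta\in(0,1)$ with
\begin{align*}
a<\sigma_*<\sqrt{a^2+\beta^2}.
\end{align*}
As $b\to0^+$, we have
\begin{align*}
f\Big(\frac1b,\frac1{a+b},\cdots,\frac1{a+b}\Big)\to\frac{\sigma_*}{a}>1.
\end{align*}
Fix $b>0$ so small that the left hand side exceeds $1$ and $a+b<\sigma_*$. Define
\begin{align*}
\underline u(x_1,y)=\sqrt{|y|^2+\rho(x_1)^2},\qquad\rho(x_1)=a+\sqrt{b^2+x_1^2}.
\end{align*}
This function is analytic and spacelike on $\R^n$. Its graph consists of the points $(x_1,\rho(x_1)\omega)$, where $\omega$ lies on the unit hyperboloid of $\R^{n-1,1}$. The unit normal is $(\rho',\omega)/\sqrt{1-\rho'^2}$. The principal curvatures are therefore
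\begin{align*}
\frac{\rho''}{(1-\rho'^2)^{3/2}}=\frac1b,\qquad\frac{1}{\rho\sqrt{1-\rho'^2}}=\frac{\rho-a}{b\rho}\geq\frac1{a+b},
\end{align*}
with multiplicities $1$ and $n-1$. Thus $\underline u$ is uniformly convex on bounded sets, and $f(\tilde\kappa[\underline u])>1$.

Suppose $u$ solves \eqref{DP} on $B=B_R(0)$. We estimate $u(0)$ from both sides. The graph of
\begin{align*}
U=\sqrt{\beta^2+(x_1+a)^2+|y|^2}
\end{align*}
has all principal curvatures equal to $1/\beta$. At an interior maximum of $U-u$ we would have $f(\tilde\kappa[u])\geq1/\beta>1$. So the maximum is attained on $\partial B$. There $U^2-\underline u^2\leq\beta^2$ and $\underline u\geq R$, whence $U-u\leq1/R$. Consequently
\begin{align}\label{lower}
u(0)\geq\sqrt{a^2+\beta^2}-\frac1R.
\end{align}

By Lemma \ref{unique}, $u$ is even in $x_1$. As before, on $\{x_1=0\}$ the curvatures of $\varphi(y)=u(0,y)$ in $\R^{n-1,1}$ are $n-1$ of the curvatures of $u$. Let $V(y)=\sqrt{\sigma_*^2+|y|^2}$. At an interior maximum of $\varphi-V$, these $n-1$ curvatures would all be at most $1/\sigma_*$, contradicting Lemma \ref{second}. On $\{|y|=R\}$ we have $\varphi=\sqrt{(a+b)^2+R^2}<V$. Hence
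\begin{align*}
u(0)<V(0)=\sigma_*.
\end{align*}
This contradicts \eqref{lower} when $R$ is large.
\end{proof}

We close with the perturbation result mentioned in the introduction.

\begin{prop}\label{near1}
For every bounded smooth domain $\Omega$ there is $\sigma_1>1$ such that \eqref{AP} has a smooth solution with complete graph for all $\sigma\in(1,\sigma_1)$.
\end{prop}

\begin{proof}
Let $\bar g=v^{-2}|dx|^2$ be the complete metric of scalar curvature $-n(n-1)$ on $\Omega$. It is the metric of Loewner and Nirenberg \cite{LN} for $n\geq3$, and the Poincar\'e metric for $n=2$. Thus
\begin{align*}
|Dv|^2-\tfrac2n v\Delta v=1,\qquad C^{-1}d\leq v\leq Cd,
\end{align*}
where $d$ is the distance to $\partial\Omega$. Interior estimates give $|D^jv|\leq C_jd^{1-j}$, so $\bar g$ has bounded geometry. Let $C^{j,\alpha}_{\bar g}$ denote its uniform H\"older spaces.

For $\psi\in C^{2,\alpha}_{\bar g}$ and $V=ve^\psi$, the matrix $A[\sqrt t\,V]$ is a smooth function of $(t,DV,VD^2V)$ near $t=0$, and
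\begin{align*}
A[\sqrt t\,V]=I+t\big(\tfrac12|DV|^2I-VD^2V\big)+O(t^2).
\end{align*}
Since $DF(I)=I/n$, the expression
\begin{align*}
\mathcal{N}(t,\psi)=t^{-1}\big(F(A[\sqrt t\,V])-1\big)-\tfrac12
\end{align*}
extends to a smooth map from a neighborhood of $(0,0)$ into $C^{0,\alpha}_{\bar g}$, with $\mathcal{N}(0,0)=0$. Its derivative in $\psi$ at $(0,0)$ is $1-\frac1n\Delta_{\bar g}$. This is an isomorphism, by Schauder estimates and the maximum principle on manifolds of bounded geometry. The implicit function theorem gives a solution $u=\sqrt t\,ve^\psi$ with $\sigma=1+t/2$ for all small $t>0$. It is smooth by elliptic regularity, and its induced metric is comparable to a multiple of $\bar g$, hence complete.
\end{proof}

\end{document}
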